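\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vp}{\varepsilon}
\newcommand{\xb}{\overline{x}}
\newcommand{\coo}{\mathrm{c}_{00}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}
\allowdisplaybreaks

\title[Embeddings preserving asymptotic structure]{On embeddings that
preserve the asymptotic structure of Banach spaces}
\author{Claude}
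\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B06; Secondary 46B03, 46B15, 46B28}

\begin{document}

\begin{abstract}
We prove that every Banach space $X$ with separable dual is isometric to a
subspace, and to a quotient, of spaces with shrinking bases which have
exactly the same asymptotic structure as $X$ and are reflexive if $X$ is.
For general separable spaces such an embedding need not exist.
Nevertheless, every separable asymptotic $\ell_p$ space,
$1\le p\le\infty$, embeds isometrically into an asymptotic $\ell_p$ space
with a basis and with the same constants. In the reflexive case the basis
itself can be made asymptotic $\ell_p$, with an arbitrarily small loss in
the constants.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

Let $1\le q\le p\le\infty$ and $A,B\ge1$. A basis, or a finite-dimensional
decomposition (FDD), $(E_i)$ satisfies \emph{asymptotic
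$(\ell_p,\ell_q)$-estimates with constants $(A,B)$} if for each $n$ there
is an $N$ such that
\begin{equation}\label{E:est}
\frac1A\Big(\sum_{i=1}^n\|x_i\|^p\Big)^{1/p}\le\Big\|\sum_{i=1}^nx_i\Big\|
\le B\Big(\sum_{i=1}^n\|x_i\|^q\Big)^{1/q}
\end{equation}
for all block sequences $(x_i)_{i=1}^n$ of $(E_i)_{i\ge N}$, with the usual
convention for infinite exponents. If $p=q$, it is called \emph{asymptotic
$\ell_p$} \cite{MT}. By blocking one obtains an FDD for which $N=n$ works.

The coordinate-free counterpart rests on the asymptotic structure of
Maurey, Milman and Tomczak-Jaegermann \cite{MMT}. Vectors
$\xb=(x_1,\dots,x_n)$ define a seminorm $s_{\xb}(a)=\|\sum a_ix_i\|$ on
$\R^n$. We compare seminorms by
$d(s,s')=\max\{|s(a)-s'(a)|:\|a\|_\infty\le1\}$. Write $\cof(X)$ for the
family of closed, finite-codimensional subspaces of $X$. The \emph{$n$-th
asymptotic structure} $\{X\}_n$ consists of the seminorms $s$ such that,
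for every $\vp>0$,
\[
\forall Y_1\in\cof(X)\ \exists x_1\in S_{Y_1}\ \dots\
\forall Y_n\in\cof(X)\ \exists x_n\in S_{Y_n}\qquad d(s,s_{\xb})<\vp .
\]
The space $X$ satisfies \emph{asymptotic $(\ell_p,\ell_q)$-estimates with
constants $(A,B)$} if $A^{-1}\|a\|_p\le s(a)\le B\|a\|_q$ for all $n$,
$s\in\{X\}_n$ and $a\in\R^n$. If $p=q$, it is an \emph{asymptotic $\ell_p$
space}. Replacing $\ell_p$ and $\ell_q$ by spaces $V$ and $U$ with
normalized, $1$-subsymmetric bases gives \emph{asymptotic
$(V,U)$-estimates}, both for spaces and for FDDs.

Odell, Schlumprecht and Zs\'ak \cite{OSZ} showed that a separable,
reflexive space with asymptotic $(\ell_p,\ell_q)$-estimates is isomorphic
to a subspace and to a quotient of reflexive spaces whose FDDs satisfy such
estimates, with larger constants. Their main theorem gives the same for
$(V,U)$-estimates, under a hypothesis which compares two Tsirelson spaces
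built from $V$ and $U$.

We prove (Theorem~\ref{T:main}) that the whole asymptotic structure can be
preserved, with no distortion. If $X^*$ is separable, then $X$ is isometric
to a subspace of a space $Z$ with a shrinking basis such that
\begin{equation}\label{E:same}
\{Z\}_n=\{X\}_n\qquad\text{for all }n\in\N ,
\end{equation}
and $Z$ is reflexive if $X$ is. Likewise, $X$ is isometric to a quotient of
such a space. The assumption on $X^*$ cannot be dropped from the embedding
theorem: there is a separable $X$ such that every separable $Z\supset X$
satisfying \eqref{E:same} fails the bounded approximation property
(Theorem~\ref{T:counter}). Lower estimates, however, can be preserved for
all separable spaces (Theorem~\ref{T:lower}).

These results strengthen those of \cite{OSZ} in three directions. The
hypothesis on $V$ and $U$ is unnecessary (Theorem~\ref{T:VU}). Every
separable space with asymptotic $(\ell_p,\ell_q)$-estimates, reflexive or
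not, embeds isometrically into a space with a basis and with the same
estimates and constants (Theorem~\ref{T:pq}). In the reflexive case the FDD
of \cite{OSZ} can be replaced by a basis satisfying \eqref{E:est} with
constants $(A+\vp,B+\vp)$, and this is optimal (Theorem~\ref{T:basis}).

Results of this kind go back to Zippin's embedding theorem \cite{Z} and,
for quotients, to \cite{DFJP}. Tree estimates in reflexive spaces were
preserved, up to constants, in \cite{OS1,OS2,OSZ,OSZ2}. Upper estimates
without reflexivity were treated in \cite{FOSZ}, see also \cite{CL}, and
non-reflexive asymptotic $\mathrm c_0$ spaces by Causey \cite{C}.
Schlumprecht \cite{S} constructed a superspace with a shrinking basis and
the same Szlenk index. Kalton and Werner \cite{KW} obtained almost
isometric embeddings into $\ell_p$-sums of finite-dimensional spaces when
weakly null sequences behave exactly as in $\ell_p$. These works concern
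particular estimates or indices rather than an arbitrary asymptotic
structure.

In Section~\ref{S:2} we use Gaussian concentration to adjoin arbitrary
finite-dimensional spaces to $X$ without changing $\{X\}_n$. In
Section~\ref{S:3} these spaces absorb the errors made in cutting vectors of
$X$ into pieces, and this gives the embedding theorems. Section~\ref{S:4}
deals with asymptotic estimates, and Section~\ref{S:5} with the
counterexample. The counterexample, and nothing else in the paper, depends
on the recent preprint \cite{O}.

All spaces are real, and they are infinite-dimensional whenever their
asymptotic structure is mentioned. Every $s\in\{X\}_n$ is a norm for which
the unit vector basis is normalized and monotone. Hence
\begin{equation}\label{E:mono}
\tfrac12\|a\|_\infty\le s(a)\le\|a\|_1 .
\end{equation}
Also $\{X\}_n\ne\emptyset$, and $\{X\}_n\subset\{Z\}_n$ if $X\subset Z$.

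For an FDD and an interval $I\subset\N$ we write $P_I$ for the natural
projection. The \emph{projection constant} is $\sup_I\|P_I\|$. A block
sequence is \emph{skipped} if at least one index lies strictly between any
two consecutive supports. A \emph{tree of length $n$} is a family
$(x_\alpha)$ indexed by $\N\cup\N^2\cup\dots\cup\N^n$. Its \emph{nodes} are
the sequences $(x_{(\alpha,j)})_j$, $0\le|\alpha|<n$, and its
\emph{branches} are the sequences $(x_{(j_1,\dots,j_i)})_{i=1}^n$. It is
\emph{weakly null} if all its nodes are. A \emph{full subtree} is obtained
by keeping infinitely many terms of the first node and of the node
following each term that is kept.

We shall use the following standard facts.

\begin{prop}\label{P:facts}
Let $X$ be a Banach space.
\begin{enumerate}
\item[a)] Let $n\in\N$ and $\vp>0$. Consider the game of $n$ rounds in
which Player~I chooses $Y_i\in\cof(X)$ and Player~II answers with a
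finite-dimensional $F_i\subset Y_i$. Player~I can ensure that
$d(s_{\xb},\{X\}_n)<\vp$ for all $\xb\in\prod S_{F_i}$.
\item[b)] If $X^*$ is separable, a seminorm $s$ which is $1$ on the unit
vectors lies in $\{X\}_n$ if and only if for each $\vp>0$ there is a weakly
null tree of length $n$ in $X$ with $d(s,s_{\xb})<\vp$ for all its branches
$\xb$.
\item[c)] Given $\vp>0$, every shrinking FDD of $X$ has a blocking $(E_i)$
such that $d(s_{\xb},\{X\}_n)<\vp$ for all $n$ and all normalized skipped
block sequences $\xb$ of $(E_i)_{i\ge n}$ of length $n$.
\end{enumerate}
\end{prop}

For one-dimensional $F_i$ part (a) is in \cite[Section 1]{MMT}. The general
case follows by taking finite nets and intersecting the responses. For (b)
and (c) see \cite{KOS} and \cite{OS1}. By (a) and (b), for separable
reflexive spaces our asymptotic $(V,U)$-estimates are the asymptotic
$(V,U)$-tree estimates of \cite{OSZ}.

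\begin{lem}\label{L:compact}
Let $Y$ and $Z$ be subspaces of a space $W$ with separable dual. If the
quotient map $W\to W/Y$ is compact on $Z$, then $\{Z\}_n\subset\{Y\}_n$ for
all $n$.
\end{lem}
\begin{proof}
Along each node of a weakly null tree in $Z$ the distance to $Y$ tends to
$0$. So the tree has full subtrees which are arbitrarily small
perturbations of weakly null trees in $Y$. Apply
Proposition~\ref{P:facts}(b).
\end{proof}

\section{The space $W\boxplus F$}\label{S:2}

In this section $X\subset W$ are spaces with separable duals. By
Dvoretzky's theorem there are operators $u_k:\ell_2^{4^k}\to X$ with
$\frac12\|h\|_2\le\|u_kh\|\le\|h\|_2$. Let $\gamma_k$ be independent
standard Gaussian vectors in $\ell_2^{4^k}$, and put
$g_k=2^{-k}u_k\gamma_k$. Then $(g_k)$ is a $1$-unconditional sequence in
$L_2(X)$ with $\frac12\le\|g_k\|\le1$. Let $\Gamma$ be its closed span.
Since $L_2(X)$ has separable dual, $(g_k)$ is shrinking. If $X$ is
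reflexive, so is $\Gamma$.

Let $w\in W$, and let $b\in\coo$ be supported in $(m,\infty)$. As a
function of $(\gamma_k)$, the vector $w+\sum b_kg_k$ has Euclidean
Lipschitz constant at most $(\sum4^{-k}b_k^2)^{1/2}\le2^{-m}\|b\|_\infty$.
By the Gaussian Poincar\'e inequality (see \cite{L}),
\begin{equation}\label{E:var}
\Var\phi\Big(w+\sum b_kg_k\Big)\le4^{-m}\|b\|_\infty^2
\qquad\text{for all $1$-Lipschitz }\phi:W\to\R .
\end{equation}

Let $F=(F_k)$ be a sequence of finite-dimensional normed spaces. For
$w\in W$ and $f=(f_k)\in(\oplus F_k)_\Gamma$ put
\[
|(w,f)|=\Big\|w+\sum\|f_k\|g_k\Big\|_{L_2(W)} .
\]
The function $b\mapsto\|w+\sum b_kg_k\|_{L_2(W)}$ is convex and invariant
under changes of sign, so it is non-decreasing in each $|b_k|$. It follows
that $|\cdot|$ is a norm and that
$\max(\|w\|,\|f\|)\le|(w,f)|\le\|w\|+\|f\|$. Its unit ball $B_{|\cdot|}$
contains the compact, convex, symmetric set
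\[
\cK=\{(0,f):\|f_k\|\le2^{-k}\text{ for all }k\}.
\]

\begin{defin}
$W\boxplus F$ is the space $W\oplus(\oplus F_k)_\Gamma$ with the norm
$\|\cdot\|$ whose unit ball is $B_{|\cdot|}+\cK$.
\end{defin}

We have $\|\cdot\|\le|\cdot|\le2\|\cdot\|$. Thus $W\boxplus F$ has
separable dual, and it is reflexive if $W$ is. It contains $X\boxplus F$
isometrically.

\begin{lem}\label{L:norm}
Let $(w,f)\in W\boxplus F$.
\begin{enumerate}
\item[a)] $\|w\|\le\|(w,f)\|$, with equality if $\|f_k\|\le2^{-k}\|w\|$ for
all $k$.
\item[b)] $\|f_k\|\le4\|(w,f)\|$ for all $k$.
\item[c)] If $f_k=0$ for $k\le m$, then $|(w,f)|\le(1+2^{-m})\|(w,f)\|$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (a) and (b) are immediate from the definition. For (c), let
$\|(w,f)\|=1$ and choose $(0,f')\in\cK$ with $|(w,f-f')|\le1$. Replacing
$f'_1,\dots,f'_m$ by $0$ does not increase $|(w,f-f')|$, and afterwards
$|(0,f')|\le2^{-m}$.
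\end{proof}

\begin{prop}\label{P:gauss}
$\{X\boxplus F\}_n=\{X\}_n$ for all $n$.
\end{prop}
\begin{proof}
One inclusion holds since $X\subset X\boxplus F$. Let
$s\in\{X\boxplus F\}_n$ and $0<\vp<1$. Fix a finite $\vp$-net $\mathcal N$
in the unit ball of $\ell_\infty^n$ which contains the unit vectors, and a
large integer $m$. Take a weakly null tree $(x_\alpha,f_\alpha)$ whose
branches are within $\vp$ of $s$. Passing to a full subtree and perturbing,
we may assume that the $f_\alpha$ have finite supports in $(m,\infty)$, and
that these supports are successive along every branch and every node. Note
that $\|f_{\alpha,k}\|\le8$. Define $X$-valued random vectors
\[
\xi_\alpha=x_\alpha+\sum_k\|f_{\alpha,k}\|g_k .
\]

Let $\alpha\in\N^n$ have initial segments $\alpha_1,\dots,\alpha_n$. For
$a\in\mathcal N$ put $\phi_a=\|\sum a_i\xi_{\alpha_i}\|$. As the supports
are disjoint and the $g_k$ are independent and symmetric,
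\[
\|\phi_a\|_{L_2}=\Big|\sum a_i(x_{\alpha_i},f_{\alpha_i})\Big| .
\]
By Lemma~\ref{L:norm}(c) this is within $\vp+2n2^{-m}$ of $s(a)$. By
\eqref{E:var} the standard deviation of $\phi_a$ is at most $8\cdot2^{-m}$,
and hence so is $\|\phi_a\|_{L_2}-\E\phi_a$. If $m$ is large in terms of
$n$ and $\vp$, Chebyshev's inequality shows that
\[
\Omega_\alpha=\{|\phi_a-s(a)|\le2\vp\text{ for all }a\in\mathcal N\}
\]
has probability at least $\frac12$. On $\Omega_\alpha$ we have
$\|\xi_{\alpha_i}\|\le3$, and the branch $(\xi_{\alpha_i})$ is within
$(4n+2)\vp$ of $s$.

For $|\alpha|<n$ define, by backward induction,
$\Omega_\alpha=\limsup_j\Omega_{(\alpha,j)}$. By Fatou's lemma all these
events, including $\Omega_\emptyset$, have probability at least $\frac12$.
Moreover, \eqref{E:var} gives
$\sum_j\E|x^*(\xi_{(\alpha,j)}-x_{(\alpha,j)})|^2<\infty$ for every
$x^*\in X^*$. So almost surely $x^*(\xi_{(\alpha,j)})\to0$ for all $\alpha$
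and all $x^*$ in a countable dense subset of $X^*$. Choose
$\omega\in\Omega_\emptyset$ with this property.

Keep those $\alpha$ for which $\omega\in\Omega_\beta$ for every initial
segment $\beta$ of $\alpha$. This defines a full subtree of
$(\xi_\alpha(\omega))$. It is bounded, hence weakly null, and its branches
are within $(4n+2)\vp$ of $s$. Thus $s\in\{X\}_n$.
\end{proof}

By \cite{JRZ} and \cite{P} there is an absolute constant $C_0$ such that
\begin{equation}\label{E:JRZ}
\begin{minipage}{0.82\textwidth}
for each finite-dimensional $E$ there is a finite-dimensional $H$ such that
$E\oplus_1H$ has a basis with constant at most $C_0$.
\end{minipage}
\end{equation}

\begin{cor}\label{C:FDD}
A space $X$ with a shrinking FDD is $1$-complemented in a space with a
shrinking basis which has the same asymptotic structure and is reflexive if
$X$ is.
\end{cor}
\begin{proof}
Let $(E_k)$ be the FDD, and choose $F_k$ for $E_k$ by \eqref{E:JRZ}. Then
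$(E_k\oplus F_k)$ is a shrinking FDD of $X\boxplus F$. The bases of its
terms, taken in succession, form a shrinking basis.
\end{proof}

\section{Embedding theorems}\label{S:3}

The aim of this section is to prove the following two results.

\begin{thm}\label{T:main}
Let $X$ be a Banach space with separable dual. There are spaces $Z$ and $Y$
with shrinking bases, both reflexive if $X$ is, such that
\begin{enumerate}
\item[a)] $X$ is isometric to a subspace of $Z$, and $\{Z\}_n=\{X\}_n$ for
all $n$;
\item[b)] $X$ is isometric to a quotient of $Y$, and $\{Y\}_n=\{X\}_n$ for
all $n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:lower}
Every separable Banach space $X$ is isometric to a subspace of a space $Z$
with a basis which has the following property. If $\nu$ is a
$1$-unconditional norm on $\R^n$ and $\nu\le s$ for all $s\in\{X\}_n$, then
$\nu\le s$ for all $s\in\{Z\}_n$.
\end{thm}

We begin with Theorem~\ref{T:main}. By Zippin's theorem \cite{Z}, $X$
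embeds into a space $W$ with a shrinking basis, which is reflexive if $X$
is. We renorm $W$ so that $X\subset W$ isometrically. Let $K$ be the
projection constant of the basis, and let $Q:W\to W/X$ be the quotient map.
The first lemma is a known convexity argument. Compare Kalton's work on
approximable spaces \cite{K}.

\begin{lem}\label{L:mazur}
For all $m\in\N$ and $\vp>0$ some convex combination $T$ of the projections
$P_{[1,i]}$, $i>m$, satisfies $\|QT|_X\|<\vp$.
\end{lem}
\begin{proof}
The functions $(x^{**},y^*)\mapsto x^{**}\big((P_{[1,i]}^*y^*)|_X\big)$ are
continuous and uniformly bounded on the product of the weak$^*$ compact
sets $B_{X^{**}}$ and $B_{X^\perp}$. They tend to $0$ pointwise because the
basis is shrinking. So they are weakly null in the space of continuous
functions, and Mazur's theorem applies.
\end{proof}

Put $\delta_k=4^{-k}/(100K^2)$, $T_0=0$ and $n_{-1}=n_0=0$. By the lemma
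there are $n_1<n_2<\dots$ and convex combinations $T_k$ of the $P_{[1,i]}$,
$n_{k-1}<i\le n_k$, such that $D_k=T_k-T_{k-1}$ satisfies
\begin{equation}\label{E:inv}
\|QD_k|_X\|\le\delta_k\qquad\text{for all }k .
\end{equation}
The operators $T_k$ and $D_k$ are diagonal with norm at most $K$, and
$\sum D_kw=w$ for $w\in W$. The diagonal of $D_k$ is supported in
$I_k=(n_{k-2},n_k]$, and $I_k\cap I_l=\emptyset$ if $|k-l|\ge2$.

Let $G=(G_k)$ be any sequence of non-zero finite-dimensional subspaces of
$W$. For a finitely non-zero sequence $z=(z_k)$ with $z_k\in G_k$ put
\begin{gather*}
\hat z_k=P_{I_k}z_k,\qquad Sz=\sum z_k,\qquad\hat Sz=\sum\hat z_k,\\
\Delta_kz=\big(2^kQz_k,\ 2^k(z_k-\hat z_k),\ \hat z_k-D_k\hat Sz\big).
\end{gather*}
The range $F_k$ of $\Delta_k$ is a finite-dimensional subspace of
$(W/X)\oplus_1W\oplus_1W$. Define
\[
Jz=\big(Sz,(\Delta_kz)_k\big)\in W\boxplus F ,
\]
and let $Z(G)$ be the closure of the range of $J$. It is reflexive if $X$
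is.

\begin{lem}\label{L:ZG}
The map $J$ is injective, the images of the spaces $G_k$ form a shrinking
FDD of $Z(G)$, and $\{Z(G)\}_n\subset\{X\}_n$ for all $n$.
\end{lem}
\begin{proof}
Let $\|Jz\|\le1$. Lemma~\ref{L:norm} gives, in turn,
\begin{equation}\label{E:bounds}
\|Qz_k\|+\|z_k-\hat z_k\|\le4\cdot2^{-k},\qquad\|\hat Sz\|\le5,
\qquad\|\hat z_k\|\le9K .
\end{equation}
In particular $J$ is injective. Let $z'=(z_1,\dots,z_m,0,\dots)$. Since
$T_m$ fixes $\hat z_k$ for $k<m$ and annihilates it for $k>m+1$,
\[
\hat Sz'=T_m\hat Sz+(\Id-T_m)\hat z_m-T_m\hat z_{m+1}.
\]
So $\hat Sz'$, $Sz'$, $\Delta_mz'$ and $\Delta_{m+1}z'$ are bounded in
terms of $K$. Also $\Delta_kz'=\Delta_kz$ for $k<m$, and $\Delta_kz'=0$ for
$k>m+1$. Hence $\|Jz'\|$ is bounded in terms of $K$, and we have an FDD.

Let $(Jz^i)$ be a bounded block sequence. The vectors $\hat Sz^i$ in $W$
and $(\Delta_kz^i)_k$ in $(\oplus F_k)_\Gamma$ are bounded and tend to $0$
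coordinatewise, hence weakly. By \eqref{E:bounds},
$\|Sz^i-\hat Sz^i\|\to0$. So $(Jz^i)$ is weakly null, and the FDD is
shrinking.

The quotient of $W\boxplus F$ by $X\boxplus F$ is $W/X$, and the quotient
map sends $Jz$ to $\sum Qz_k$. By \eqref{E:bounds} its restriction to
$Z(G)$ is a norm limit of finite-rank operators. The last assertion now
follows from Lemma~\ref{L:compact} and Proposition~\ref{P:gauss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Corollary~\ref{C:FDD} it is enough to find spaces with shrinking FDDs.

Suppose that $x\in X$ and that $z_k=D_kx+y_k\in G_k$ with
$\|y_k\|\le2\delta_k\|x\|$ for all $k$. Put $\hat y_k=P_{I_k}y_k$,
$\hat y_0=0$ and
\[
f_k=\big(2^kQz_k,\ 2^k(y_k-\hat y_k),\
\hat y_k-D_k(\hat y_{k-1}+\hat y_k+\hat y_{k+1})\big).
\]
By \eqref{E:inv},
\[
\|f_k\|\le\big(2^k(3+4K)+13K^2\big)\delta_k\|x\|\le2^{-k-1}\|x\| .
\]
Let $z^m=(z_1,\dots,z_m,0,\dots)$. Then $\Delta_kz^m=f_k$ for $k<m$,
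because $D_k(D_{k-1}+D_k+D_{k+1})=D_k$ (with $D_0=0$). Since $z_k\to0$,
both $\Delta_mz^m$ and $\Delta_{m+1}z^m$ tend to $0$. Therefore
\begin{equation}\label{E:lift}
\Big(x+\sum y_k,\ f\Big)=\lim_mJz^m\in Z(G).
\end{equation}

For (a) take $G_k=P_{I_k}W$, $Z=Z(G)$ and $y_k=0$. Then \eqref{E:lift}
defines a linear map $x\mapsto(x,f)$, which is an isometry by
Lemma~\ref{L:norm}(a). Hence $\{X\}_n\subset\{Z\}_n$, and Lemma~\ref{L:ZG}
gives the other inclusion.

For (b) use \eqref{E:inv} and compactness to choose $G_k\subset X$ such
that every point of $D_k(B_X)$ is within $2\delta_k$ of $G_k$. Put
$Y=Z(G)\subset X\boxplus F$. By \eqref{E:lift}, for each $x\in X$ there is
$(x',f)\in Y$ with $\|x-x'\|\le\frac12\|x\|$ and
$\|f_k\|\le2^{-k-1}\|x\|$. Apply this to $x-x'$, iterate and sum. We obtain
$(x,f)\in Y$ with $\|f_k\|\le2^{-k}\|x\|$ for all $k$. By
Lemma~\ref{L:norm}(a), the first coordinate maps $B_Y$ onto $B_X$. We have
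also shown that $B_X\times\{0\}\subset Y+\cK$. So $\{X\}_n\subset\{Y\}_n$
by Lemma~\ref{L:compact}, and Lemma~\ref{L:ZG} completes the proof.
\end{proof}

For Theorem~\ref{T:lower} we glue finite-dimensional $\ell_\infty$-spaces
to $X$ by push-outs, a device familiar from the work of Bourgain and Pisier
\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{T:lower}]
We choose decreasing subspaces $X_k\in\cof(X)$, increasing
finite-dimensional subspaces $U_k$ with dense union, and operators
$\iota_k:X\to G_k=\ell_\infty^{N_k}$. They are chosen in the order
$X_1,U_1,\iota_1,X_2,\dots$, so that $E_k=U_k\cap X_k\ne\{0\}$ and the
following hold.
\begin{enumerate}
\item[i)] For each $x\in X$ there is $u\in U_k$ with $x-u\in X_k$ and
$\|u\|\le2\|x\|$.
\item[ii)] $\|\iota_k\|\le2$, $\|\iota_ke\|\ge\|e\|$ for $e\in E_k$, and
$X_{k+1}\subset\ker\iota_k$.
\item[iii)] If $n\le k_1\le l_1<k_2\le l_2<\dots<k_n\le l_n$ and
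$x_i\in X_{k_i}\cap U_{l_i}$ are unit vectors, then
$d(s_{\xb},\{X\}_n)<1/k_1$.
\end{enumerate}
Conditions (i) and (ii) can be met since $X/X_k$ and $E_k$ are
finite-dimensional. For (iii), fix strategies as in
Proposition~\ref{P:facts}(a) for all $n$ and $\vp=1/m$. Take $X_k$ inside
the finitely many responses of the strategies with $n,m\le k$ to positions
made up of spaces $X_j\cap U_l$, $j\le l<k$.

Let $Z_0$ be the quotient of $X\oplus_1(\oplus G_k)_{\ell_1}$ by the closed
subspace
\[
N=\Big\{\Big(-\sum e_k,(\iota_ke_k)\Big):e_k\in E_k,\
\sum\|e_k\|<\infty\Big\},
\]
and write $[x,g]$ for the class of $(x,g)$. By (ii), $x\mapsto[x,0]$ is an
isometry. Define
\[
R_k[x,g]=\big[u,(g_1,\dots,g_{k-1},g_k+\iota_k(x-u),0,\dots)\big],
\]
where $u\in U_k$ and $x-u\in X_k$. Two choices of $u$ differ by an element
of $E_k$, so they give the same class. The formula vanishes on $N$, as one
sees by taking $u=-\sum_{j\le k}e_j$. By (i) and (ii), $R_k$ is a
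finite-rank projection of norm at most $8$. The ranges increase and have
dense union, and $R_k(\Id-R_{k+1})=0$ since $X_{k+1}\subset\ker\iota_k$.
Thus the spaces $(R_k-R_{k-1})Z_0$, with $R_0=0$, form an FDD. Choose $H_k$
for them by \eqref{E:JRZ}. Then $Z=Z_0\oplus_1(\oplus H_k)_{\ell_1}$ has a
basis.

Let $\nu$ be as in the statement and let $s\in\{Z\}_n$. For $k<l$, applying
$\Id-R_k$ to the range of $R_l$ shows that each vector in $(R_l-R_k)Z_0$
has the form $[x,g]$ with $x\in X_k\cap U_l$ and $\supp g\subset[k,l]$. So
$s$ can be approximated by the seminorms of normalized sequences
$z_i=([x_i,g^i],h^i)$, $i\le n$, where $x_i\in X_{k_i}\cap U_{l_i}$, the
vectors $g^i,h^i$ are supported in $[k_i,l_i]$, the intervals are as in
(iii), and $k_1$ is as large as we wish.

The norm of $\sum a_iz_i$ is the infimum over $(e_k)$ of
\[
\Big\|\sum_ia_ix_i-\sum_ke_k\Big\|
+\sum_k\Big\|\sum_ia_ig^i_k+\iota_ke_k\Big\|+\sum_i\|a_ih^i\| .
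\]
By (ii) this does not increase if we put $e_k=0$ for
$k\notin\bigcup[k_i,l_i]$. It then has the form $\|\sum y_i\|+\sum c_i$,
where $y_i\in X_{k_i}\cap U_{l_i}$, $c_i\ge0$ and $\|y_i\|+c_i\ge|a_i|$. By
(iii) and \eqref{E:mono},
\[
\Big\|\sum y_i\Big\|+\sum c_i\ge
\Big(1-\frac2{k_1}\Big)\nu\big((\|y_i\|)_i\big)+\nu\big((c_i)_i\big)
\ge\Big(1-\frac2{k_1}\Big)\nu(a).
\]
Hence $\nu\le s$.
\end{proof}

\section{Asymptotic estimates}\label{S:4}

We first remove the hypothesis on $V$ and $U$ from
\cite[Theorem~4.7]{OSZ}. Here $V^{(*)}$ denotes the closed span of the
biorthogonal functionals of the basis of $V$.

\begin{thm}\label{T:VU}
Let $V$ and $U$ be any spaces with normalized, $1$-subsymmetric bases, and
let $X$ be separable and reflexive. The following are equivalent.
\begin{enumerate}
\item[a)] $X$ satisfies asymptotic $(V,U)$-estimates.
\item[b)] $X$ is isometric to a subspace of a reflexive space with an FDD
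satisfying asymptotic $(V,U)$-estimates.
\item[c)] $X$ is isometric to a quotient of such a space.
\item[d)] $X^*$ satisfies asymptotic $(U^{(*)},V^{(*)})$-estimates.
\end{enumerate}
\end{thm}
\begin{proof}
We use two facts from \cite{OSZ}, neither of which requires a relation
between $V$ and $U$. First, an FDD of a reflexive space satisfies
asymptotic $(V,U)$-estimates if and only if the dual FDD satisfies
asymptotic $(U^{(*)},V^{(*)})$-estimates \cite[Proposition~4.1]{OSZ}.
Second, if a reflexive space satisfies asymptotic $(V,U)$-estimates, then
so does some blocking of any FDD of it. The lower estimate is given by
\cite[Propositions~4.5 and~1.5]{OSZ}, and the upper one by the same
propositions in the dual space together with \cite[Proposition~4.1]{OSZ}.

By the second fact and Theorem~\ref{T:main}, (a) implies (b) and (c).
Clearly (b) implies (a), and then the first fact shows that (c) implies
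(d). The implication from (a) to (d), applied to $X^*$, shows that (d)
implies (a).
\end{proof}

For the rest of this section $1\le q\le p\le\infty$.

\begin{thm}\label{T:pq}
Let $X$ be a separable space satisfying asymptotic
$(\ell_p,\ell_q)$-estimates with constants $(A,B)$. Then $X$ is isometric
to a subspace, and to a quotient, of spaces which have bases and satisfy
the same estimates with the same constants.
\end{thm}
\begin{proof}
If $q=1$, the upper estimate is trivial. We use Theorem~\ref{T:lower} for
the embedding and $\ell_1$ for the quotient.

If $q>1$, it is well known that $X^*$ is separable, so Theorem~\ref{T:main}
applies. We recall the argument. Otherwise $B_{X^*}$ contains, for some
$\delta>0$, a non-empty $\delta$-separated set $D$ with no weak$^*$
isolated points. If $f_m\to f$ weak$^*$ in $D$ and $f_m\ne f$, then
$\liminf\|(f_m-f)|_Y\|\ge\delta/2$ for every $Y\in\cof(X)$. Given $f\in D$
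with $f(x_j)>\delta/3$ for $j<i$, apply this to $Y=Y_i\cap\ker f$. We find
$x_i\in S_{Y_i}$ and $f'\in D$ with $f'(x_j)>\delta/3$ for $j\le i$. So
Player~II can achieve $\|\sum_{i\le n}x_i\|>n\delta/3$. For large $n$ this
contradicts Proposition~\ref{P:facts}(a).
\end{proof}

\begin{thm}\label{T:basis}
Let $X$ be a separable, reflexive space satisfying asymptotic
$(\ell_p,\ell_q)$-estimates with constants $(A,B)$, and let $\vp>0$. Then
$X$ is isometric to a subspace, and to a quotient, of reflexive spaces
whose bases satisfy asymptotic $(\ell_p,\ell_q)$-estimates with constants
$(A+\vp,B+\vp)$.
\end{thm}

\begin{remark}
The constants of such a basis are also constants for every subspace, and
$\vp=0$ is impossible in general. Indeed, $(\oplus\ell_\infty^n)_{\ell_2}$
is asymptotic $\ell_2$ with constants $(1,1)$, while a basis with these
constants is, after normalization, equivalent to that of $\ell_2$. If
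$1<q\le p<\infty$, then \eqref{E:est} makes a basis shrinking and boundedly
complete, so the reflexivity of $X$ is necessary.
\end{remark}

The proof averages over the positions of the skipped coordinates, an idea
used in \cite{KW}. It also spreads each finite-dimensional piece over many
copies, in the spirit of \cite{P} and \cite{S}.

\begin{proof}
By Theorem~\ref{T:main} we may replace $X$ by a reflexive space $Z$ with an
FDD. It suffices to find a reflexive $Y$, with a basis whose constants are
arbitrarily close to $(A,B)$, and operators $j:Z\to Y$ and $\pi:Y\to Z$
with $\pi j=\Id$ and $\|j\|\|\pi\|$ arbitrarily close to $1$. Indeed, take
the closed convex hull of $j(B_Z)\cup\|\pi\|^{-1}B_Y$ as a new unit ball.
This distorts $Y$ by at most $\|j\|\|\pi\|$ and makes $j$ and $\pi$
contractions.

Fix a small $\delta>0$, and put $A'=(1+\delta)^2A$ and $B'=(1+\delta)^2B$.
By Proposition~\ref{P:facts}(c), $Z$ has an FDD $(E_i)$ such that
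\eqref{E:est} holds, with constants $(1+\delta)A$ and $(1+\delta)B$, for
skipped block sequences of $(E_i)_{i\ge n}$ of length at most $n$. Choose
$r\in[q,p]$, with $1<r<\infty$ unless $p=q\in\{1,\infty\}$. Put $r_k=r$ if
$r<\infty$, and $r_k=k/\delta$ if $r=\infty$.

\smallskip\noindent\emph{Step 1: the space $Y$.}
For fixed $k$ the functions $z\mapsto\|P_{\{i\}}z\|^{r_k}$ are weakly
continuous and uniformly bounded on $B_Z$, and they tend to $0$ pointwise.
As in Lemma~\ref{L:mazur}, Mazur's theorem gives finitely valued random
integers $t_k$ with $t_0=0$, $\min t_k>\max t_{k-1}+1$ and
\begin{equation}\label{E:gap}
\big(\E\|P_{\{t_k\}}z\|^{r_k}\big)^{1/r_k}\le\delta2^{-k}\|z\|
\qquad(z\in Z,\ k\ge1).
\end{equation}
Let $\sigma_k$ be uniform on $\{1,\dots,N_k\}$, with $N_k$ to be chosen
below, and take all these variables independent. For a $Z$-valued function
$h$ of $(t_k,\sigma_k)_{k\le m}$, define $\|h\|_L$ by taking the
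$L_{r_m}$-norm of $\|h\|_Z$ in $(t_m,\sigma_m)$, then the
$L_{r_{m-1}}$-norm in $(t_{m-1},\sigma_{m-1})$, and so on. For $r<\infty$
this is the norm of $L_r(Z)$.

Let $M_k$ be the finite-dimensional space of functions of $(t_{k-1},t_k)$
whose value lies in $\oplus_{t_{k-1}<i<t_k}E_i$. Choose a basis
$(m_{k,v})_v$ of $M_k$ with $\sum_v\sup\|m_{k,v}\|_Z\le2^{-k}$. Put
\[
b_{k,l,v}=N_k^{1/r_k}\,1_{\{\sigma_k=l\}}\,m_{k,v}\qquad(l\le N_k),
\]
and order these functions lexicographically. Let $H_{k,l}$ be the span of
$(b_{k,l,v})_v$ and let $H_k=\oplus_lH_{k,l}$. For a finite sum
$h=\sum c_{k,l,v}b_{k,l,v}$ define
\[
\Lambda(h)=\Big\|\big(\|(c_{k,l,v})_{l,v}\|_{r_k+1/k}\big)_k\Big\|_r,
\qquad\|h\|=\big\|(\|h\|_L,\Lambda(h))\big\|_r .
\]
Let $Y$ be the completion, and write $h_k$ for the $H_k$-component of $h$.
Note that
\begin{equation}\label{E:atom}
\|h\|_L\le2^{-k}\Lambda(h)\qquad\text{for }h\in H_{k,l}.
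\end{equation}
At each sample point, truncating $h$ at the end of $H_{k,l}$ amounts to
applying $P_{[1,t_{k-1}]}$ or $P_{[1,t_k]}$. With \eqref{E:atom} this shows
that $(b_{k,l,v})$ is a basis of $Y$.

For finitely supported $z\in Z$ let
\[
jz=z-\sum_kP_{\{t_k\}}z=\sum_kP_{(t_{k-1},t_k)}z .
\]
Its coefficients are $N_k^{-1/r_k}\phi_{k,v}(z)$, where the functionals
$\phi_{k,v}\in Z^*$ do not depend on $N_k$. Since $r_k+1/k>r_k$, we can
take the $N_k$ so large that $\Lambda(jz)\le\delta\|z\|$. By \eqref{E:gap},
$\|j\|\le1+2\delta$. The expectation $\E:Y\to Z$ is a contraction, and
$\E j$ is a diagonal operator with $\|\E j-\Id\|\le\delta$. So
$\pi=(\E j)^{-1}\E$ satisfies $\pi j=\Id$ and $\|\pi\|\le(1-\delta)^{-1}$.

\smallskip\noindent\emph{Step 2: the estimates.}
Let $m\ge n\ge2$, and let $h^1,\dots,h^n$ be successive blocks of the basis
in $\oplus_{k\ge m}H_k$. Delete from each $h^i$ its parts in the first and
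last spaces $H_{k,l}$ that its support meets. By \eqref{E:atom} this moves
$h^i$ by at most $2^{1-m}\|h^i\|$ in $\|\cdot\|_L$. At a sample point only
one $l$ contributes for each $k$. So the non-zero values of the trimmed
vectors form a skipped block sequence of $(E_i)_{i\ge n}$, and
\eqref{E:est} holds pointwise.

If $r<\infty$, Minkowski's inequality carries these estimates over to
$\|\cdot\|_L$, because $q\le r\le p$. If $r=\infty$, the lower estimate
carries over by monotonicity. The upper one loses a factor of at most
$n^{1/r_{m-1}}\le1+\delta$, since only the exponents $r_k$ with $k\ge m-1$
are involved.

Next, the ratio of $\Lambda(\sum h^i)$ to $\|(\Lambda(h^i))_i\|_r$ tends to
$1$ uniformly as $m\to\infty$, for fixed $n$. If the $h^i$ are blocks of
$(H_k)$, this ratio is $1$ and no trimming is needed. Another application
of Minkowski's inequality gives the following.
\begin{enumerate}
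\item[$(\alpha)$] The basis of $Y$ satisfies asymptotic
$(\ell_p,\ell_q)$-estimates with constants $(A',B')$.
\item[$(\beta)$] These estimates hold for all block sequences of
$(H_k)_{k\ge n}$ of length at most $n$.
\end{enumerate}
If $1<r<\infty$, then $Y$ embeds into the sum of $L_r(Z)$ and an
$\ell_r$-sum of finite-dimensional spaces. It is then reflexive, and we are
done.

\smallskip\noindent\emph{Step 3: preparation for $r\in\{1,\infty\}$.}
In these cases we change the norm to gain reflexivity. Put $R=\Id-j\pi$.
Then $\E R=0$ and $Rj=0$. As $\E j$ is diagonal, $R$ maps $H_k$ into
$H_{k-1}+H_k+H_{k+1}$. We identify an interval $I$ of basis indices with
its projection. Call $k$ \emph{critical} for $I$ if $H_{k-1}+H_k+H_{k+1}$
has basis vectors both inside and outside $I$. Each end of $I$ accounts for
at most three critical indices. If $k$ is not critical, then $IR=RI$ on
$H_k$, and $(RIh)_k$ equals $(Rh)_k$ or $0$.

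Let $\theta=1/A'$ if $r=1$, and $\theta=1/B'$ if $r=\infty$. Let $\cW$ be
the smallest subset of $\coo$ which contains the unit vectors and contains
$\theta\sum_{i\le n}f_i$ whenever $f_i\in\cW$ and
$n\le\supp f_1<\dots<\supp f_n$. The norm $\sup_{f\in\cW}\sum f(k)|a_k|$
defines the Tsirelson space $T$ with parameter $\theta$, which is reflexive
(see \cite{CS}). We write $\|h\|_T$ and $\|h\|_{T^*}$ for the norms of the
sequence $(\|h_k\|)_k$. Let $K$ be the projection constant of the basis of
$Y$. Below, $M\ge1$ is a large number, and $C$ denotes constants
independent of $n$ and $M$.

To test the estimates we take a sum $h=h^1+\dots+h^n$ of successive blocks
in $\oplus_{k\ge m}H_k$, with $m$ large in terms of $n$. We partition the
basis of $\oplus_{k\ge m}H_k$ into intervals $I_1<\dots<I_n$ with
$h^i=I_ih$. The set $\Sigma$ of indices critical for some $I_i$ has at most
$3n$ elements, all at least $m-1$.

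\smallskip\noindent\emph{Step 4: the case $r=1$.}
If $f\in\cW$ and $y_k=0$ for $k<\min\supp f$, then
$\sum f(k)\|y_k\|\le K\|y\|$. This follows by induction on
$f=\theta\sum f_i$: cut $y$ at the indices $\min\supp f_i$ and use
$(\beta)$. Hence $\|y\|_T\le K^2\|y\|$ for all $y$. For finitely supported
$h$ define
\[
|h|=\inf\{\|h-Ru\|+M\|u\|_T:u\text{ finitely supported}\}.
\]
Then $\|h_k\|\le C|h|$, $|h|\le\|h\|$ and $\|\pi h\|\le\|\pi\||h|$. So
$|\cdot|$ is a norm, and the norms of $j$ and $\pi$ do not increase. The
bounded map $(z,u)\mapsto jz+Ru$ from $Z\oplus(\oplus H_k)_T$ to the
completion is onto, because it sends $(\pi y,y+u)$ to $y+Ru$. Thus the
completion is reflexive. If $h=y+Ru$ and $I$ is an interval, then
\begin{equation}\label{E:comm}
|Ih|\le\|Iy\|+\|(IR-RI)u\|+M\|Iu\|_T .
\end{equation}
The middle term is at most $C\|u\|_T$, so we still have a basis.

Now let $h=\sum I_ih$ be as in Step 3, and let $u$ be arbitrary. Put
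$u'=\sum_{k>m}u_k$, $u''=\sum_{k\le m-3}u_k$ and $y=h-Ru'$. The random
vectors $y$ and $Ru''$ are independent and have disjoint coefficients, and
$\E Ru''=0$. Therefore
\[
\|y\|\le\|y-Ru''\|\le\|h-Ru\|+C\|u\|_T .
\]
We apply \eqref{E:comm} to $h=y+Ru'$ and each $I_i$. By $(\alpha)$ we have
$\sum_i\|I_iy\|\le A'\|y\|$ and
\[
\sum_i\|(I_iR-RI_i)u'\|\le2A'\|R\|\sum_{k\in\Sigma}\|u_k\|\le C\|u\|_T .
\]
For fixed $k$ the spaces $H_{k,l}$ live on disjoint events. So the trimming
of Step 2 gives $\sum_i\|I_iu_k\|\le(1+\delta)\|u_k\|$ for $k\ge m$. The
sets $\{k:H_k\subset I_iY\}$ and the singletons formed by the remaining
$k\ge m$ are at most $2n$ successive sets. Hence
$\sum_i\|I_iu'\|_T\le(1+\delta)A'\|u\|_T$. Altogether,
\[
\sum_i|h^i|\le A'\|h-Ru\|+\big(C+(1+\delta)A'M\big)\|u\|_T .
\]
For $M\ge C/\delta$ this gives $\sum|h^i|\le(1+2\delta)A'|h|$. The upper
estimate is the triangle inequality.

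\smallskip\noindent\emph{Step 5: the case $r=\infty$.}
By $(\beta)$ and induction, $\|y\|\le1$ whenever $(\|y_k\|)_k$ is dominated
coordinatewise by some $f\in\cW$. Since $B_{T^*}$ is the closed, solid,
convex hull of $\cW$, we get $\|y\|\le\|y\|_{T^*}$. For finitely supported
$h$ define
\[
|h|=\max\big(\|h\|,M^{-1}\|Rh\|_{T^*}\big).
\]
Again the norms of $j$ and $\pi$ do not increase. As $h=j\pi h+Rh$, the map
$h\mapsto(\pi h,Rh)$ embeds the completion into the reflexive space
$Z\oplus(\oplus H_k)_{T^*}$.

For every interval $I$ we have $\|RIh\|_{T^*}\le\|Rh\|_{T^*}+C\|h\|$. So we
still have a basis, and it satisfies the lower estimate with constant
$\max(A',1+C/M)$. Finally, for $h=\sum h^i$ as in Step 3,
\[
\|Rh\|_{T^*}\le B'\max_i\|Rh^i\|_{T^*}+B'\max_{k\in\Sigma}\|(Rh)_k\|
\le B'\max_i\|Rh^i\|_{T^*}+C\|h\| .
\]
With $(\alpha)$ this yields $|h|\le(1+C/M)B'\max_i|h^i|$. Taking $M$ large
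completes the proof.
\end{proof}

The case $p=q$ gives the sharp form of \cite[Corollary~4.9]{OSZ}.

\begin{cor}
Let $1\le p\le\infty$. A separable asymptotic $\ell_p$ space embeds
isometrically into an asymptotic $\ell_p$ space with a basis and with the
same constants. If it is reflexive, it embeds isometrically into a
reflexive space with an asymptotic $\ell_p$ basis whose constants are
arbitrarily close to its own.
\end{cor}

\section{A counterexample}\label{S:5}

We now show that Theorem~\ref{T:main}(a) does not extend to all separable
spaces, even if the basis is not required to be shrinking.

\begin{thm}\label{T:counter}
There is a separable Banach space $X$ with the following property. If a
separable space $Z$ contains $X$ isometrically and $\{Z\}_n=\{X\}_n$ for
all $n$, then $Z$ fails the bounded approximation property.
\end{thm}

We need two results. The first is from \cite[Section 1]{O}: for every
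$m\in\N$ there is a space $W$ isomorphic to $\ell_1$ which fails the
$m$-bounded approximation property. Thus $W$ has a finite-dimensional
subspace $E$ such that
\begin{equation}\label{E:bad}
\text{every finite-rank operator on $W$ fixing $E$ pointwise has norm $>m$.}
\end{equation}
The second is the theorem of Kalton and Roberts \cite{KR} that
$\ell_\infty$ is a $K$-space. For $W$ isomorphic to $\ell_1$ it provides a
constant $\kappa$ with the following property. If $\phi:W^*\to\R$ is
homogeneous and $|\phi(a+b)-\phi(a)-\phi(b)|\le\vp(\|a\|+\|b\|)$ for all
$a,b$, then $\phi$ is within $\kappa\vp$ of a linear functional on
$B_{W^*}$.

Call a function $\phi$ on a unit ball \emph{$\vp$-additive} if
$|\phi(a)+\phi(b)+\phi(c)|\le\vp$ whenever $a+b+c=0$.

\begin{lem}\label{L:KR}
If $W$ is isomorphic to $\ell_1$, every bounded $\vp$-additive function
$\phi$ on $B_{W^*}$ is uniformly within $(10\kappa+4)\vp$ of an element of
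$W^{**}$.
\end{lem}
\begin{proof}
Replacing $\phi$ by its odd part changes it by at most $\vp$. Then
$|\phi(a+b)-\phi(a)-\phi(b)|\le\vp$ for $a,b,a+b\in B_{W^*}$. For a unit
vector $a$ let $\psi(t)=\phi(ta)-t\phi(a)$ and $\mu=\sup_{[0,1]}|\psi|$. We
have $|\psi(t)|\le(\mu+\vp)/2$ for $t\le\frac12$, and
$|\psi(t)|\le|\psi(1-t)|+\vp$ for all $t$. Hence $\mu\le3\vp$. So the
homogeneous extension of $\phi|_{S_{W^*}}$ is within $3\vp$ of $\phi$ on
the ball, and it satisfies the Kalton--Roberts hypothesis with $10\vp$. The
resulting linear functional is bounded because $\phi$ is.
\end{proof}

Next we place the obstructions \eqref{E:bad} in one asymptotic $\ell_1$
space. The use of $\ell_1$-sums of finite-dimensional subspaces for such a
purpose goes back to Johnson \cite{J}. For each $m$ fix a pair $(W,E)$ as
in \eqref{E:bad} and finite-dimensional spaces
$E\subset F_1\subset F_2\subset\dots$ with dense union in $W$. List these
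data as $(W_i,E_i,(F_{i,k})_k)$, $i\in\N$, repeating each infinitely often.
Put
\[
Y_i=\Big(\bigoplus_kF_{i,k}\Big)_{\ell_1}\Big/
\Big\{(e_k):e_k\in E_i,\ \sum e_k=0\Big\},\qquad
X_0=\Big(\bigoplus_iY_i\Big)_{\ell_1}.
\]
The coordinate maps $\sigma_{i,k}:F_{i,k}\to Y_i$ and the summation map
$\pi_i:Y_i\to W_i$ are contractions with $\pi_i\sigma_{i,k}w=w$. The maps
$\sigma_{i,k}$ agree on $E_i$, so we may regard $E_i$ as a subspace of
$Y_i$. Then $Y_i/E_i=(\oplus_kF_{i,k}/E_i)_{\ell_1}$.

\begin{lem}\label{L:l1}
$X_0$ is an asymptotic $\ell_1$ space.
\end{lem}
\begin{proof}
Choose $Y_i'\in\cof(Y_i)$ with $\|y\|\le3\dist(y,E_i)$ for $y\in Y'_i$.
Each $s\in\{X_0\}_n$ can be approximated by $s_{\xb}$, where the $x_r$ are
finitely supported unit vectors with two properties. Their images in
$(\oplus_{i,k}F_{i,k}/E_i)_{\ell_1}$ are disjointly supported, and the
$Y_i$-component of $x_r$ lies in $Y_i'$ whenever an earlier vector has a
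non-zero $Y_i$-component.

Fix $i$ and $a\in\R^n$. Let $y_1,y_2,\dots$ be the non-zero
$Y_i$-components of the vectors $a_rx_r$, in order, and let $y$ be their
sum. Then
\[
\sum_{r\ge2}\|y_r\|\le3\sum_r\dist(y_r,E_i)=3\dist(y,E_i)\le3\|y\| ,
\]
and so $\|y_1\|\le4\|y\|$. Summing over $i$ gives
$\|a\|_1\le7s_{\xb}(a)$.
\end{proof}

The main step is to make the asymptotic structure record the linear
relations in $X_0^*$.

\begin{prop}\label{P:detect}
Every separable asymptotic $\ell_1$ space $X_0$ is a subspace of a
separable space $X$ with the following property. If $Z\supset X$ is
separable and $\{Z\}_n=\{X\}_n$ for all $n$, then there is a map
$g:B_{X_0^*}\to B_{Z^*}$ such that
\begin{enumerate}
\item[a)] $g(a)|_{X_0}=a$ for all $a$;
\item[b)] for each $\vp>0$ there is $Z_\vp\in\cof(Z)$ on which
$g(a)+g(b)+g(c)$ has norm at most $\vp$ whenever $a+b+c=0$.
\end{enumerate}
\end{prop}
\begin{proof}
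For each $n$ and each system of equations $a_i+a_j+a_k=0$ in $n$ unknowns,
choose a countable weak$^*$ dense set of solutions in $(B_{X_0^*})^n$. Let
$D$ be the set of all their entries. Every finite subset of $B_{X_0^*}$
then admits maps $\tau$ into $D$ which preserve its relations $a+b+c=0$ and
are arbitrarily weak$^*$ close to the identity. So it is enough to define
$g$ on $D$: a pointwise weak$^*$ cluster point of the maps $g\circ\tau$
will satisfy (a) and (b) on the whole ball.

Let $J=D\times\N$, and let $a_j$ be the first coordinate of $j\in J$. Let
$\cR$ be the family of three-element sets $\rho\subset J$ with
$\sum_{j\in\rho}a_j=0$. Define $X=X_0\oplus\ell_2(J)$ with the norm
\begin{equation}\label{E:X}
\|(x,u)\|=\max\Big\{\|x\|,\ \|u\|_2,\ \sup_j|2u(j)+a_j(x)|,\
\sup_{\rho\in\cR}\Big|\sum_{j\in\rho}u(j)\Big|\Big\}.
\end{equation}
Write $e_j$ for the unit vectors of $\ell_2(J)\subset X$.

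Fix $0<\eta<1/100$ and an integer $L\ge3$, large in terms of $\eta$ and
$X_0$. Call a sequence $y_0,y_{1,1},y_{1,2},y_{1,3},\dots,y_{L,3}$ in a
normed space \emph{special} if $\|y_0\|=\frac12$, $\|y_{l,m}\|=2$ for all
$l,m$, and
\[
\min_l\Big\|\sum_my_{l,m}\Big\|>3-\eta,\qquad
\Big\|\sum_{l,m}y_{l,m}\Big\|^2<3L+1 .
\]
We claim that a special sequence whose normalization defines an element of
$\{X\}_{3L+1}$ satisfies
\begin{equation}\label{E:claim}
\min_l\sum_{m=1}^3\|y_0+y_{l,m}\|\le6+15\sqrt\eta .
\end{equation}

By approximation, and by Proposition~\ref{P:facts}(a) for $X_0$, it
suffices to prove this for special sequences $y_0=(x_0,u_0)$,
$y_{l,m}=(x_{l,m},u_{l,m})$ in $X$ whose $\ell_2$-components are disjointly
supported and for which $\sum\|x_{l,m}\|\le C\|\sum x_{l,m}\|$. Here $C$
depends only on $X_0$. Then $\sum\|x_{l,m}\|\le2C\sqrt L$ and
$\sum\|u_{l,m}\|_2^2\le3L+1$. For large $L$ we have
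$2C\sqrt L/\eta+(3L+1)/(3+\eta)<L$, so there is an $l$ with
\[
\sum_m\|x_{l,m}\|\le\eta\qquad\text{and}\qquad
\sum_m\|u_{l,m}\|_2^2\le3+\eta .
\]
Put $u=\sum_mu_{l,m}$. Since $\|u\|_\infty\le1+\eta/2$, the first three
terms of \eqref{E:X} for $\sum_my_{l,m}$ are at most $2+2\eta$. So there
are $\rho\in\cR$ and a sign $\sigma$ with
$\sigma\sum_{j\in\rho}u(j)>3-\eta$. Expanding the square gives
$\|u-\sigma1_\rho\|_2^2\le3\eta$. Hence $y_{l,m}$ is within $5\sqrt\eta$ of
$(0,\sigma1_{\rho\cap\supp u_{l,m}})$. The three disjoint sets
$\rho\cap\supp u_{l,m}$ are therefore non-empty, so they are singletons
$\{j_m\}$. Since $u_0(j_m)=0$ and $\|y_0\|=\frac12$,
\[
\|y_0+\sigma e_{j_m}\|=2+\sigma a_{j_m}(x_0).
\]
Indeed, this number is at least $\frac32$, and all other terms of
\eqref{E:X} are at most $\frac32$. These three norms add up to $6$, which
proves \eqref{E:claim}.

Now let $Z$ be as in the statement. Extend $(x,u)\mapsto2u(j)+a_j(x)$ to
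$g_j\in B_{Z^*}$. For $a\in D$ let $g(a)$ be the weak$^*$ limit of $g_j$
along some infinite set $J_a\subset\{a\}\times\N$. Then (a) holds. Fix a
strategy for Player~I in $Z$ as in Proposition~\ref{P:facts}(a), with
$3L+1$ rounds and an error small in terms of $\eta$ and $L$. Let $Z'$ be
its first move.

Let $z\in Z'$ with $\|z\|=\frac12$, and let $b_1+b_2+b_3=0$ in $D$. Along
each $J_a$ the vectors $e_j$ are weakly null. So Player~II can play $2z$
and then unit vectors arbitrarily close to $\frac12e_{j_{l,m}}$, with
distinct $j_{l,m}\in J_{b_m}$ as far out as we wish. We have $\|e_j\|=2$,
$\|\sum_me_{j_{l,m}}\|=3$ and $\|\sum_{l,m}e_{j_{l,m}}\|^2=3L$. Thus the
outcome is close to an element of $\{Z\}_{3L+1}=\{X\}_{3L+1}$ to which
\eqref{E:claim} applies. For some $l$ we get
\[
6+\sum_mg_{j_{l,m}}(z)\le\sum_m\|z+e_{j_{l,m}}\|\le6+16\sqrt\eta .
\]
It follows that $\sum_mg(b_m)(z)\le16\sqrt\eta$. This is (b) with
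$\vp=32\sqrt\eta$ and $Z_\vp=Z'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Apply Proposition~\ref{P:detect} to the space $X_0$ of Lemma~\ref{L:l1}.
Let $Z$ and $g$ be as there, and suppose that $Z$ has the bounded
approximation property. Then there is $\lambda$ such that each
finite-dimensional subspace of $Z$ is fixed pointwise by a finite-rank
operator of norm at most $\lambda$. Take the pair $(W,E)$ chosen for some
$m\ge2\lambda+2$.

Let $0<\vp<1$, let $Q:Z\to Z/Z_\vp$ be the quotient map, and let $d$ be its
rank. By (b),
\begin{equation}\label{E:defect}
\big|\big(g(a)+g(b)+g(c)\big)(z)\big|\le\vp\|z\|+4\|Qz\|
\qquad(z\in Z,\ a+b+c=0).
\end{equation}
Choose a set $I$ of $N\ge16d/\vp^2$ indices $i$ with $(W_i,E_i)=(W,E)$. Let
$T$ be a finite-rank operator on $Z$ with $\|T\|\le\lambda$ which fixes
$E_i\subset Y_i$ pointwise for all $i\in I$. Define $T_i:W\to Z$ by
$T_iw=\lim_kT\sigma_{i,k}w$ for $w\in\bigcup_kF_{i,k}$, the limit being
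taken along a free ultrafilter. Then $T_i$ has finite rank and norm at most
$\lambda$. For $\beta\in\{-1,1\}^I$ put
\[
T_\beta=\frac1N\sum_{i\in I}\beta_iT_i:W\to Z,\qquad
\pi_\beta=\sum_{i\in I}\beta_i\pi_i:X_0\to W .
\]
Then $\|\pi_\beta\|\le1$, and for $e\in E$ we have $T_\beta e\in X_0$ and
$\pi_\beta T_\beta e=e$.

Regard $W^{**}$ as a subspace of $\ell_\infty(B_{W^*})$. Averaging over all
signs, define $\Phi:W\to\ell_\infty(B_{W^*})$ by
\[
(\Phi w)(a)=\E_\beta\,g(\pi_\beta^*a)(T_\beta w).
\]
This is a finite-rank operator with $\|\Phi\|\le\lambda$, and $\Phi e=e$
for $e\in E$. By John's theorem $Z/Z_\vp$ is $\sqrt d$-isomorphic to a
Hilbert space, so $\E_\beta\|QT_\beta w\|\le\lambda\sqrt{d/N}\,\|w\|$. By
\eqref{E:defect}, $\Phi w$ is $2\lambda\vp\|w\|$-additive.

Let $(w_n)$ be a basis of $W$ equivalent to the unit vector basis of
$\ell_1$. The set $\{\Phi w_n\}$ is totally bounded. By Lemma~\ref{L:KR} we
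can therefore choose vectors $\Psi w_n$ from a finite subset of $W^{**}$
with $\|\Phi w_n-\Psi w_n\|\le C\vp$. This defines a finite-rank operator
$\Psi:W\to W^{**}$ with $\|\Phi-\Psi\|\le C'\vp$, where $C$ and $C'$ do not
depend on $\vp$.

Fix a projection $P$ of $W$ onto $E$. The finite-rank operator
$\Psi+(\Phi-\Psi)P$ maps $W$ into $W^{**}$ and fixes $E$ pointwise. For
small $\vp$ its norm is at most $\lambda+1$. By the principle of local
reflexivity, its range can be mapped into $W$ by an operator of norm at
most $2$ which fixes $E$ pointwise. The composition contradicts
\eqref{E:bad}.
\end{proof}

\begin{remark}
The proof uses exact equality of the asymptotic structures. We do not know
whether every separable space $X$ embeds into a space $Z$ with a basis such
that each element of $\{Z\}_n$ is $C$-equivalent to an element of
$\{X\}_n$, with $C$ independent of $n$.
\end{remark}

\begin{thebibliography}{DFJP}

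\bibitem[BP]{BP} J.~Bourgain and G.~Pisier, \emph{A construction of
$\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil.
Mat. \textbf{14} (1983), 109--123.

\bibitem[CS]{CS} P.~G.~Casazza and T.~J.~Shura, \emph{Tsirelson's Space},
Lecture Notes in Math. \textbf{1363}, Springer, 1989.

\bibitem[C]{C} R.~M.~Causey, \emph{Concerning summable Szlenk index},
arXiv:1707.08170.

\bibitem[CL]{CL} R.~M.~Causey and G.~Lancien, \emph{Universality,
complexity and asymptotically uniformly smooth Banach spaces},
arXiv:2203.13128.

\bibitem[DFJP]{DFJP} W.~J.~Davis, T.~Figiel, W.~B.~Johnson and
A.~Pe\l czy\'nski, \emph{Factoring weakly compact operators}, J. Funct.
Anal. \textbf{17} (1974), 311--327.

\bibitem[FOSZ]{FOSZ} D.~Freeman, E.~Odell, Th.~Schlumprecht and A.~Zs\'ak,
\emph{Banach spaces of bounded Szlenk index II}, Fund. Math. \textbf{205}
(2009), 161--177.

\bibitem[J]{J} W.~B.~Johnson, \emph{A complementary universal conjugate
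Banach space and its relation to the approximation problem}, Israel J.
Math. \textbf{13} (1972), 301--310.

\bibitem[JRZ]{JRZ} W.~B.~Johnson, H.~P.~Rosenthal and M.~Zippin, \emph{On
bases, finite dimensional decompositions and weaker structures in Banach
spaces}, Israel J. Math. \textbf{9} (1971), 488--506.

\bibitem[K]{K} N.~J.~Kalton, \emph{The uniform structure of Banach spaces},
Math. Ann. \textbf{354} (2012), 1247--1288.

\bibitem[KR]{KR} N.~J.~Kalton and J.~W.~Roberts, \emph{Uniformly exhaustive
submeasures and nearly additive set functions}, Trans. Amer. Math. Soc.
\textbf{278} (1983), 803--816.

\bibitem[KW]{KW} N.~J.~Kalton and D.~Werner, \emph{Property $(M)$,
$M$-ideals, and almost isometric structure of Banach spaces}, J. Reine
Angew. Math. \textbf{461} (1995), 137--178.

\bibitem[KOS]{KOS} H.~Knaust, E.~Odell and Th.~Schlumprecht, \emph{On
asymptotic structure, the Szlenk index and UKK properties in Banach
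spaces}, Positivity \textbf{3} (1999), 173--199.

\bibitem[L]{L} M.~Ledoux, \emph{The Concentration of Measure Phenomenon},
Math. Surveys Monogr. \textbf{89}, Amer. Math. Soc., 2001.

\bibitem[MMT]{MMT} B.~Maurey, V.~D.~Milman and N.~Tomczak-Jaegermann,
\emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper.
Theory Adv. Appl. \textbf{77} (1995), 149--175.

\bibitem[MT]{MT} V.~D.~Milman and N.~Tomczak-Jaegermann, \emph{Asymptotic
$\ell_p$ spaces and bounded distortions}, Contemp. Math. \textbf{144}
(1993), 173--195.

\bibitem[OS1]{OS1} E.~Odell and Th.~Schlumprecht, \emph{Trees and branches
in Banach spaces}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4085--4108.

\bibitem[OS2]{OS2} E.~Odell and Th.~Schlumprecht, \emph{A universal
reflexive space for the class of uniformly convex Banach spaces}, Math.
Ann. \textbf{335} (2006), 901--916.

\bibitem[OSZ]{OSZ} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, \emph{On the
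structure of asymptotic $\ell_p$ spaces}, Q. J. Math. \textbf{59} (2008),
85--122. Statements are numbered as in arXiv:math/0603063.

\bibitem[OSZ2]{OSZ2} E.~Odell, Th.~Schlumprecht and A.~Zs\'ak, \emph{Banach
spaces of bounded Szlenk index}, Studia Math. \textbf{183} (2007), 63--97.

\bibitem[O]{O} OpenAI, \emph{A uniformly discrete counterexample to bounded
approximation in Lipschitz-free spaces}, preprint, 26 September 2026,
\texttt{github.com/openai/math}.

\bibitem[P]{P} A.~Pe\l czy\'nski, \emph{Any separable Banach space with the
bounded approximation property is a complemented subspace of a Banach space
with a basis}, Studia Math. \textbf{40} (1971), 239--243.

\bibitem[S]{S} Th.~Schlumprecht, \emph{On Zippin's embedding theorem of
Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274}
(2015), 833--880.

\bibitem[Z]{Z} M.~Zippin, \emph{Banach spaces with separable duals}, Trans.
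Amer. Math. Soc. \textbf{310} (1988), 371--379.

\end{thebibliography}
\end{document}
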